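# Horocyclic invariance of Ruelle resonant states without anisotropic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure and Guillarmou proved that, for a contact Anosov flow in dimension 3, every generalized resonant state with resonance in $\operatorname{Re}\lambda>-\mu_{\min}$ is annihilated by the unstable horocyclic vector field. We give a short proof that uses no microlocal analysis, no anisotropic spaces and no earlier result on resonances. Its one estimate is an integration by parts. The same argument constructs the resonances in this half-plane and proves the version with a potential.

## 1. Introduction

### Setting

Let $X$ generate a smooth contact Anosov flow $\varphi_t$ on a closed 3-manifold $M$, with splitting $TM=\mathbb RX\oplus E_u\oplus E_s$ and $E_u$ orientable. Let $m$ be the contact volume, which $\varphi_t$ preserves. Write $\langle f,h\rangle=\int fh\,dm$ and fix a Riemannian metric.

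By the definition of the minimal expansion rate $\mu_{\min}$, for each $0<\mu<\mu_{\min}$ there is $C$ such that
$$
\|d\varphi_t|_{E_s}\|\le Ce^{-\mu t},\qquad \|d\varphi_{-t}|_{E_u}\|\le Ce^{-\mu t}\qquad(t\ge0).\tag{1}
$$

By Hurder–Katok [HK], $E_u$ and $E_s$ are $C^{1+\beta}$ for every $\beta<1$. Let $U$ be a nowhere vanishing section of $E_u$ with this regularity; it is called $U_-$ in [FG]. For $u\in H^{-s}(M)$ with $0<s<1$, the distribution $Uu$ is defined by
$$
\langle Uu,h\rangle=-\langle u,\,Uh+(\operatorname{div}U)h\rangle,\qquad h\in C^\infty(M).\tag{2}
$$
The test function on the right lies in $H^s$, by fact (B) below.

For $\operatorname{Re}\lambda>0$ the resolvent is
$$
R(\lambda)f=(-X-\lambda)^{-1}f=-\int_0^\infty e^{-\lambda t}f\circ\varphi_{-t}\,dt .
$$
As in [FG, §1], the *resonances* are the poles of the meromorphic continuation of $R(\lambda):C^\infty\to\mathcal D'$. The *generalized resonant states* at $\lambda_0$ are the elements of the range of $\operatorname{Res}_{\lambda_0}R(\lambda)$. Meromorphic continuation is unique, so these notions do not depend on how the continuation is constructed.

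**Theorem 1.** *Let $0<s<1$.*

*(a) $R(\lambda):C^1\to H^{-s}$ continues meromorphically to $\operatorname{Re}\lambda>-s\mu_{\min}$, with poles of finite rank.*

*(b) Every generalized resonant state $u$ with resonance in this half-plane lies in $H^{-s}$ and satisfies $Uu=0$.*

*In particular, $Uu=0$ for every generalized resonant state with resonance in $\operatorname{Re}\lambda>-\mu_{\min}$.*

The last sentence is the main theorem of Faure and Guillarmou [FG, Theorem 1]. Section 2 contains the whole proof. Section 3 proves their extension to potentials [FG, Theorem 2].

### Previous work

In constant curvature the invariance is due to Dyatlov–Faure–Guillarmou [DFG]. For hyperbolic surfaces it also follows from Flaminio–Forni [FF].

In the general case, [FG] gives two proofs. The shorter one shows that $U$ intertwines $R(\lambda)$ with a second resolvent that has no poles in the half-plane. The other uses paradifferential calculus. Both need the regularity in (a), without which (2) does not even define $Uu$. In [FG, §3.2] this regularity comes from the anisotropic Sobolev spaces of Faure–Sjöstrand [FS] together with radial estimates. Rough potentials are treated there with the anisotropic Banach spaces of Butterley–Liverani [BL].

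General regularity thresholds were later established by Adam–Baladi [AB], Dyatlov [Dy], and Guillarmou–de Poyferré with Guedes Bonthonneau [GP]. All of these use anisotropic spaces. Cekić–Guillarmou [CG] use a semiclassical version of the invariance, and Cekić–Paternain [CP, §4] prove an analogue for resonant 1-forms at zero. The simplest earlier proof of the theorem that I know is the first proof in [FG].

### What is new

The statements are known; the contribution is the proof. From [FG] we keep the idea that $UR(\lambda)$ has no poles. We obtain this by differentiating under the integral sign, so the commutator identity, the second resolvent and the uniqueness lemma of [FG] are not needed. A reader who grants (a) can stop after Step 1.

The main new point is that **the absence of poles of $UR(\lambda)$ itself implies (a)**. Up to holomorphic terms, $R(\lambda)f$ is invariant under the horocycle flow and is an eigenfunction of $\varphi_t$. Averaging over the two flows turns this into a Fredholm equation on an ordinary Sobolev space. This replaces all of the anisotropic theory.

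Some ingredients have classical antecedents. Reduction to functions that are constant along one foliation goes back to Sinai [Si]. Averages along invariant leaves are used by Liverani [Li]. Splitting a derivative and integrating its leafwise part by parts is familiar from the Lasota–Yorke estimates of Gouëzel–Liverani [GL]. No result of these papers is used.

### Tools

Besides (1) and the Hurder–Katok regularity, which enter the statement, we use four textbook facts. Here $0<s<1$.

* **(A) Interpolation** [Lu]. An operator with norm $A_0$ on $L^2$ and $A_1$ on $H^1$ has norm at most $CA_0^{1-s}A_1^s$ on $H^s$.
* **(B) Multipliers.** If $s<\beta<1$, then $\|gh\|_{H^s}\le C\|g\|_{C^\beta}\|h\|_{H^s}$. This is immediate from $\|h\|_{H^s}^2\asymp\|h\|_{L^2}^2+\iint|h(x)-h(y)|^2d(x,y)^{-3-2s}\,dm\,dm$.
* **(C) Mollifiers.** Convolution in charts gives smoothing operators $S_\varepsilon$, uniformly bounded on $L^2$ and on $H^1$, with $\|h-S_\varepsilon h\|_{L^2}\le C\varepsilon\|h\|_{H^1}$.
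* **(D) The analytic Fredholm theorem** [DZ, Appendix C]. If a holomorphic family of Fredholm operators on a Banach space is defined on a connected open subset of $\mathbb C$ and is invertible at one point, then its inverse is meromorphic with poles of finite rank.

Facts (A)–(C) also hold with $(C^0,C^s,C^1)$ in place of $(L^2,H^s,H^1)$. This is used only in Section 3.

## 2. Proof of Theorem 1

Fix $s\in(0,1)$. For $f\in C^1(M)$ put $w_\lambda=-R(\lambda)f$.

### Step 1. Part (a) implies part (b)

By (1),
$$|U(f\circ\varphi_{-t})|=|df(d\varphi_{-t}U)|\le Ce^{-\mu t}\|f\|_{C^1}.$$
Hence
$$
v_\lambda=\int_0^\infty e^{-\lambda t}\,U(f\circ\varphi_{-t})\,dt\tag{3}
$$
is a holomorphic $C^0$-valued function on $\operatorname{Re}\lambda>-\mu_{\min}$.

For $\operatorname{Re}\lambda>0$, Fubini's theorem gives $Uw_\lambda=v_\lambda$. By (2), $U:H^{-s}\to\mathcal D'$ is continuous. So, given (a), this identity persists on $\operatorname{Re}\lambda>-s\mu_{\min}$. Taking residues,
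$$U\operatorname{Res}_{\lambda_0}w_\lambda=\operatorname{Res}_{\lambda_0}v_\lambda=0 .$$
Every generalized resonant state has the form $\operatorname{Res}_{\lambda_0}w_\lambda$ for some smooth $f$. This gives (b).

### Step 2. An averaging lemma

Let $\psi_\tau$ be the flow of $U$. It is $C^1$, and its Jacobian with respect to $m$,
$$J_\tau=\exp\int_0^\tau(\operatorname{div}U)\circ\psi_\sigma\,d\sigma,$$
is $C^\beta$ on $[0,1]\times M$ for every $\beta<1$.

For $T\ge1$ let $Q_T=(T,T+1)\times(0,1)$. For $b$ continuous and compactly supported in $Q_T\times M$, define
$$
K_bh(x)=\iint b(t,\tau,x)\,h(\varphi_t\psi_\tau x)\,dt\,d\tau .
$$
Write $\|\cdot\|_{\rm ess}$ for the distance, in operator norm, to the compact operators.

**Lemma 2.** *Let $0<\mu<\mu_{\min}$, and let $b$ be Hölder with an exponent greater than $s$. Then $K_b$ is bounded on $H^s$, and*
$$\|K_b\|_{\rm ess}\le Ce^{-s\mu T}\|b\|_\infty$$
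*with $C$ independent of $T$ and $b$.*

*Proof.* Composition with a $C^1$ diffeomorphism is bounded on $L^2$ and on $H^1$. So (A) and (B) give the crude bound
$$
\|K_b\|_{H^s\to H^s}\le C_{T,\beta}\|b\|_{C^\beta}\qquad(s<\beta<1).\tag{4}
$$
The mollifications of $b$ converge to $b$ in $C^\beta$ for some $\beta>s$. We may therefore assume that $b$ is smooth.

Let $\xi\in T_xM$ be a unit vector. At the point $\psi_\tau x$, split
$$d\psi_\tau\,\xi=p(\tau)X+q(\tau)U+\eta(\tau),\qquad\eta(\tau)\in E_s .$$
The splitting is $C^1$, and $\tau\mapsto d\psi_\tau\xi$ is $C^1$ by the variational equation. Hence $p$, $q$, $q'$ and $\eta$ are bounded uniformly in $x$, $\xi$ and $\tau\in[0,1]$.

For $h\in C^1$ put $H(t,\tau,x)=h(\varphi_t\psi_\tau x)$. The chain rule gives
$$d_xH(\xi)=p\,\partial_tH+q\,\partial_\tau H+dh(d\varphi_t\eta).$$
Integrating by parts in $t$ and $\tau$,
$$
d(K_bh)(\xi)=\iint b\;dh(d\varphi_t\eta)\,dt\,d\tau+\iint\big(d_xb(\xi)-p\,\partial_tb-\partial_\tau(qb)\big)H\,dt\,d\tau .
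$$
By (1), it follows that
$$
|d(K_bh)|\le Ce^{-\mu T}K_{|b|}|dh|+C_b\iint_{Q_T}|h|\circ\varphi_t\circ\psi_\tau\,dt\,d\tau .\tag{5}
$$

Since $\varphi_t$ preserves $m$, we have $\|g\circ\varphi_t\circ\psi_\tau\|_{L^2}\le C\|g\|_{L^2}$ for all $t$ and all $\tau\in[0,1]$. Therefore
$$
\|K_bh\|_{L^2}\le C\|b\|_\infty\|h\|_{L^2},\qquad
\|K_bh\|_{H^1}\le Ce^{-\mu T}\|b\|_\infty\|h\|_{H^1}+C_b\|h\|_{L^2}.
$$
These bounds extend by density to $L^2$ and $H^1$ respectively.

By (C), the operator $K_b(I-S_\varepsilon)$ has norm at most $C\|b\|_\infty$ on $L^2$, and at most $Ce^{-\mu T}\|b\|_\infty+C_b\varepsilon$ on $H^1$. It differs from $K_b$ by $K_bS_\varepsilon$, which is compact on $H^s$. Apply (A) and let $\varepsilon\to0$. ∎

### Step 3. Proof of part (a)

For $\operatorname{Re}\lambda>0$, the integrals defining $w_\lambda$ and $v_\lambda$ give
$$
w_\lambda-e^{-\lambda t}w_\lambda\circ\varphi_{-t}=\int_0^te^{-\lambda\sigma}f\circ\varphi_{-\sigma}\,d\sigma,
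\qquad
w_\lambda-w_\lambda\circ\psi_{-\tau}=\int_0^\tau v_\lambda\circ\psi_{-\sigma}\,d\sigma .
$$
Compose the second identity with $\varphi_{-t}$, multiply it by $e^{-\lambda t}$, and add it to the first:
$$
w_\lambda-e^{-\lambda t}w_\lambda\circ(\varphi_t\psi_\tau)^{-1}
=\int_0^te^{-\lambda\sigma}f\circ\varphi_{-\sigma}\,d\sigma+e^{-\lambda t}\int_0^\tau v_\lambda\circ(\varphi_t\psi_\sigma)^{-1}d\sigma .\tag{6}
$$

Fix $\chi\in C_c^\infty((0,1)^2)$ with integral 1, and integrate (6) against $\chi(t-T,\tau)\,dt\,d\tau$. Call the resulting right side $G_\lambda f$. By (3), $G_\lambda:C^1\to C^0$ is holomorphic on $\operatorname{Re}\lambda>-\mu_{\min}$.

Pair the averaged identity with $h\in H^s$ and change variables by $\varphi_t\psi_\tau$, whose Jacobian is $J_\tau$. We get
$$
\langle w_\lambda,(I-K_{b_\lambda})h\rangle=\langle G_\lambda f,h\rangle,
\qquad b_\lambda(t,\tau,x)=\chi(t-T,\tau)\,e^{-\lambda t}J_\tau(x).\tag{7}
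$$

Let $0<c<s\mu_{\min}$, and choose $\mu<\mu_{\min}$ with $c<s\mu$. On the half-plane $\operatorname{Re}\lambda>-c$, Lemma 2 gives
$$\|K_{b_\lambda}\|_{\rm ess}\le Ce^{-s\mu T}e^{c(T+1)}.$$
Fix $T$ so large that the right side is less than 1. Then $I-K_{b_\lambda}$ is the sum of an invertible operator and a compact one, so it is Fredholm on $H^s$.

By (4), $K_{b_\lambda}$ is holomorphic in $\lambda$, and its norm tends to 0 as $\lambda\to+\infty$ along the reals. By (D), $(I-K_{b_\lambda})^{-1}$ is meromorphic on $\operatorname{Re}\lambda>-c$, with poles of finite rank. In view of (7), the formula
$$
\langle R(\lambda)f,h\rangle=-\big\langle G_\lambda f,\,(I-K_{b_\lambda})^{-1}h\big\rangle,\qquad f\in C^1,\ h\in H^s,
$$
continues $R(\lambda):C^1\to H^{-s}$ meromorphically to this half-plane, with poles of finite rank. Since $c<s\mu_{\min}$ was arbitrary, (a) follows. This completes the proof of Theorem 1. ∎

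## 3. Potentials

For a continuous real function $F$ on $M$, write
$$
F_t=\int_0^tF\circ\varphi_\sigma\,d\sigma,\qquad L^F_tf=(e^{F_t}f)\circ\varphi_{-t},\qquad R_F(\lambda)=-\int_0^\infty e^{-\lambda t}L_t^F\,dt .
$$
Thus $R_F(\lambda)=(-X+F-\lambda)^{-1}$ for large $\operatorname{Re}\lambda$. The topological pressure is
$$
\Pr(F)=\sup_{\delta>0}\ \limsup_{t\to\infty}\frac1t\log\sup_E\sum_{y\in E}e^{F_t(y)},
$$
where $E$ ranges over the $(t,\delta)$-separated sets.

Define $r$ by $[X,U]=-rU$. This function is Hölder, and $d\varphi_tU=e^{r_t}\,U\circ\varphi_t$. By (1), $r_t\ge\mu t-C$ for each $\mu<\mu_{\min}$. Hence
$$\Pr(F-r)\le\Pr(F)-\mu_{\min}.\tag{8}$$

Let $V\in C^1(M;\mathbb R)$ and put
$$a=-\int_0^\infty L_t^{-r}(UV)\,dt,\qquad D=U+a .$$
The integral converges uniformly, and $(X+r)a=-UV$ along orbits. This $a$ is the function $\alpha_V$ of [FG].

As in [FG], assume that $a\in C^\gamma$ for some $\gamma\in(0,1)$. For $0<s<\gamma$, the operator $D$ then acts on $(C^s)'$ by transposition, as in (2). The test functions that occur are in $C^\gamma$, so they lie in the closure of $C^\infty$ in $C^s$. Thus $Du$ depends only on the distribution defined by $u$.

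**Theorem 3.** *Let $0<s<\gamma$.*

*(a) $R_V(\lambda):C^1\to(C^s)'$ continues meromorphically to*
$$\Omega=\{\operatorname{Re}\lambda>\Pr(V-r)-s\mu_{\min}\},$$
*with poles of finite rank.*

*(b) $R_{V-r}(\lambda)D:C^1\to L^1$ is holomorphic on the larger half-plane $\operatorname{Re}\lambda>\Pr(V-2r)$, and $DR_V(\lambda)=R_{V-r}(\lambda)D$ on $\Omega$.*

*(c) Every generalized resonant state $u$ of $-X+V$ with resonance in $\Omega$ satisfies $Du=0$.*

If $a\in C^\gamma$ for all $\gamma<s_0$, letting $s$ tend to $s_0$ gives [FG, Theorem 2]. The only extra ingredient is a standard pressure bound, which we prove for completeness.

**Lemma 4.** *Let $F$ be real and Hölder, and let $\rho>\Pr(F-r)$. Then, for $t\ge0$,*
$$\sup_x\int_0^1e^{F_t(\psi_\tau x)}\,d\tau\le Ce^{\rho t},\qquad\int_Me^{F_t}\,dm\le Ce^{\rho t}.$$

*Proof.* The second bound follows from the first, since
$$\int_M e^{F_t}dm=\int_M\int_0^1J_\tau\, e^{F_t\circ\psi_\tau}\,d\tau\,dm .$$

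Fix $\delta>0$ so small that $\psi_\delta$ has no fixed point, and put $\delta'=\frac12\min_zd(z,\psi_\delta z)>0$. It suffices to prove the first bound with $[0,\delta]$ in place of $[0,1]$.

For an interval $I$, the map $\varphi_\sigma$ sends the arc $\{\psi_\tau x:\tau\in I\}$ to a $\psi$-orbit segment of duration
$$\ell_\sigma(I)=\int_Ie^{r_\sigma(\psi_\tau x)}\,d\tau .$$
Cut $[0,\delta]$ into consecutive intervals $I_j$ with $\ell_t(I_j)=\delta$, except that the last may have $\ell_t\le\delta$. Let $\tau_j$ be the left endpoint of $I_j$, and put $y_j=\psi_{\tau_j}x$.

For $j<k$ we have $\ell_0([\tau_j,\tau_k])\le\delta\le\ell_t([\tau_j,\tau_k])$. By continuity, $\varphi_\sigma y_k=\psi_\delta\varphi_\sigma y_j$ for some $\sigma\in[0,t]$. So the points $y_j$ are $(t,\delta')$-separated.

By (1), $\ell_\sigma(I_j)\le Ce^{-\mu(t-\sigma)}$ for $0\le\sigma\le t$. Since $F-r$ is Hölder, $(F-r)_t$ varies by at most a uniform constant on each arc $\{\psi_\tau x:\tau\in I_j\}$. Writing $e^{F_t}=e^{(F-r)_t}e^{r_t}$, we conclude that
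$$
\int_0^\delta e^{F_t(\psi_\tau x)}d\tau\le C\sum_je^{(F-r)_t(y_j)}\,\ell_t(I_j)\le Ce^{\rho t},
$$
where the last inequality is the definition of pressure. ∎

*Proof of Theorem 3.* We follow the three steps of Section 2. Let $f\in C^1$ and $w_\lambda=-R_V(\lambda)f$.

*Step 1.* The equation for $a$ gives
$$U(V_t)=\int_0^te^{r_\sigma}(UV)\circ\varphi_\sigma\,d\sigma=a-e^{r_t}a\circ\varphi_t .$$
Also $U(g\circ\varphi_{-t})=(e^{-r_t}Ug)\circ\varphi_{-t}$ for $g\in C^1$. Taking $g=e^{V_t}f$ yields
$$DL^V_tf=L_t^{V-r}Df .$$
By Lemma 4, the $L^1$ norm of this function is at most $Ce^{\rho t}\|f\|_{C^1}$ for every $\rho>\Pr(V-2r)$. So
$$v_\lambda=\int_0^\infty e^{-\lambda t}DL_t^Vf\,dt=-R_{V-r}(\lambda)Df$$
is holomorphic with values in $L^1$ on $\operatorname{Re}\lambda>\Pr(V-2r)$. By (8), this half-plane contains $\Omega$.

For large $\operatorname{Re}\lambda$ we have $Dw_\lambda=v_\lambda$. Given (a), analytic continuation proves (b), and taking residues proves (c).

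*Step 2.* Put $|b|_*=\sup_x\iint|b(t,\tau,x)|\,dt\,d\tau$. For smooth $b$, the definition of $K_b$ and the pointwise bound (5) give
$$\|K_bh\|_{C^0}\le|b|_*\|h\|_{C^0},\qquad\|K_bh\|_{C^1}\le Ce^{-\mu T}|b|_*\|h\|_{C^1}+C_b\|h\|_{C^0}.$$
The rest of the proof of Lemma 2, including (4), applies unchanged with the Hölder versions of (A)–(C). So, for $b$ Hölder with an exponent greater than $s$,
$$\|K_b\|_{\rm ess}\le Ce^{-s\mu T}|b|_*\quad\text{on }C^s.\tag{9}$$

*Step 3.* Put
$$A_\tau=\exp\Big(-\int_0^\tau a\circ\psi_\sigma\,d\sigma\Big),\qquad N_\tau g=(A_\tau g)\circ\psi_{-\tau}.$$
Then $\partial_\tau N_\tau g=-N_\tau Dg$ for $g\in C^1$. For large $\operatorname{Re}\lambda$, identity (6) becomes
$$
w_\lambda-e^{-\lambda t}L_t^VN_\tau w_\lambda=\int_0^te^{-\lambda\sigma}L^V_\sigma f\,d\sigma+e^{-\lambda t}L_t^V\int_0^\tau N_\sigma v_\lambda\,d\sigma .
$$
Averaging and transposing gives the identity in (7) for $h\in C^s$. Now $G_\lambda:C^1\to L^1$ is holomorphic on $\Omega$, and the amplitude is
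$$b_\lambda=\chi(t-T,\tau)\,e^{-\lambda t}J_\tau A_\tau\,e^{V_t\circ\psi_\tau}\in C^\gamma .$$

Let $c>\Pr(V-r)-s\mu_{\min}$. Choose $\rho>\Pr(V-r)$ and $0<\mu<\mu_{\min}$ with $\rho-s\mu<c$. For $\operatorname{Re}\lambda>c$, Lemma 4 gives $|b_\lambda|_*\le Ce^{(\rho-c)T}$. By (9),
$$\|K_{b_\lambda}\|_{\rm ess}\le Ce^{(\rho-s\mu-c)T}<1$$
once $T$ is large.

As before, $K_{b_\lambda}$ is holomorphic and tends to 0 as $\lambda\to+\infty$. By (D), the expression $-\langle G_\lambda f,(I-K_{b_\lambda})^{-1}h\rangle$ continues $R_V(\lambda):C^1\to(C^s)'$ meromorphically to $\operatorname{Re}\lambda>c$, with poles of finite rank. Since $c$ was arbitrary, (a) follows. ∎
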